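\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\ih{{\hat\imath}}
\def\K{{\cal K}}
\def\N{{\cal N}}
\def\U{{\cal U}}
\def\Z{{\cal Z}}
\def\tr{{\rm tr}\,}
\def\rmax{\rho_{\max}}

\begin{document}

\centerline{\Large\bf A Critical Density For Stealth Domain Walls}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when a domain wall is stealth in nonlinear massive gravity. Dvali, Gabadadze, Pujol\`as and Rahman found that low-tension walls leave the 4D metric flat in the DGP model, and conjectured the same for a general graviton form factor $m^2(\Box)$. We solve this problem exactly in ghost-free massive gravity and in its tree-type multi-metric extensions, which realize every positive spin-2 propagator with finitely many massive poles. A regular maximally symmetric wall never inflates. It exists if and only if its core density is below $m_P^2\,m^2(0)$, whatever its tension, and it is then unique and exactly stealth. We also find the sharp condition for its linear stability. In these theories the conjecture therefore holds for dilute walls and fails for thin ones. In DGP itself, we show that sub-critical walls have no growing modes at any density.
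\end{abstract}

\section{Introduction and Summary}

In general relativity a domain wall inflates, however small its tension $\sigma$ \cite{VIS}. The DGP model \cite{dgp} behaves differently. Dvali, Gabadadze, Pujol\`as and Rahman \cite{dgpr} showed that on its conventional branch a wall with $\sigma<2\pi M_*^3$ is \emph{stealth}: the metric on the brane is exactly flat.

They argued that this should extend to any theory in which the Fierz--Pauli mass is replaced by a form factor $m^2(\Box)$ \cite{dvali}, including massive gravity and the family $m^2\propto\Box^\alpha$, $0<\alpha<1$. The argument used the linearized solution and an estimate of the vertices outside the core. It had to stop there, since every nonlinear massive gravity then known had a ghost \cite{BD}. The stability of the walls was not analyzed, even in DGP.

Ghost-free massive gravity (dRGT) \cite{drgt,HR} and its multi-metric extensions \cite{HiR} now make the conjecture a definite question. The answer turns out to depend on the density of the wall rather than on its tension.

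To see why, take a kink with $T^\mu{}_\nu=-\rho(z)\,{\rm diag}(1,1,1,0)$. The dRGT equations are
\begin{equation}\label{intro}
m_P^2G_{\mu\nu}+m^2m_P^2\left(\K_{\mu\nu}-g_{\mu\nu}\tr\K+\dots\right)=T_{\mu\nu}\,,
\qquad \K=1-\sqrt{g^{-1}f}\,,
\end{equation}
where $f$ is the flat reference metric. The dots are antisymmetrized products of $\K$, which vanish if $\K$ has rank one. Hence
\begin{equation}\label{introsol}
g=\eta\,,\qquad f=-dt^2+dx^2+dy^2+\Big(1-{\rho(z)\over m^2m_P^2}\Big)^2dz^2
\end{equation}
is an exact solution. The wall removes a slab of width $\sigma/m^2m_P^2$ from the reference space, much as it removes a wedge from the DGP bulk. But the slab cannot be wider than the wall. One might expect a denser wall to inflate instead. We shall see that it cannot.

Our results apply to any finite tree of metrics with dRGT couplings, one of the metrics being fixed and flat. Let $\rmax$ be the peak density of the kink, and let
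\begin{equation}\label{rhoc}
\rho_c=m_P^2\,m^2(0)\,,
\end{equation}
where $m^2(0)$ is the form factor of the linearized theory at zero momentum.
\begin{enumerate}
\item A regular maximally symmetric wall in the Minkowski vacuum exists if and only if $\rmax<\rho_c$. It is unique and stealth. There are no regular inflating walls on any branch (Section \ref{sec:exact}).
\item The wall is linearly stable if $\rmax<\rho_s$ and unstable if $\rmax>\rho_s$, where $\rho_s$ is the density at which an explicit finite matrix stops being positive. If the stealth solution is continued through a degenerate reference metric, it is always unstable for $\rmax>2\rho_c$ (Section \ref{sec:stab}).
\item In DGP, a sub-critical kink has no growing mode, for any profile and any density (Section \ref{sec:dgp}).
\end{enumerate}
For $m\sim H_0$ one has $\rho_c\sim(2\,{\rm meV})^4$. A wall from any heavier scale is thus stealth in DGP if its tension is sub-critical, but has no regular symmetric solution in dRGT. Moreover, $\rho_c\to0$ along every sequence of tree theories that approaches $m^2\propto\Box^\alpha$. Table \ref{table} collects the thresholds.

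\begin{table}[!htb]
\centering
\begin{tabular}{c|c|c}
theory & stealth wall exists for & and is stable for\\ \hline\hline
dRGT, $\alpha_3\geq-7/4$ & $\rmax<m^2m_P^2$ & all of this range\\
dRGT, $\alpha_3<-7/4$ & $\rmax<m^2m_P^2$ & $\rmax<3m^2m_P^2/(4|1+\alpha_3|)$\\
any tree & $\rmax<m_P^2m^2(0)$ & $\rmax<\rho_s$\\
DGP & $\sigma<2\pi M_*^3$ \cite{dgpr} & all of this range
\end{tabular}
\caption{Existence and linear stability of stealth walls. The coupling $\alpha_3$ is defined in (\ref{action}). For DGP, stability means the absence of growing modes.}
\label{table}
\end{table}

Several ingredients have appeared before. The dRGT mass term can screen a constant vacuum energy \cite{screen}, and it linearizes on rank-one \emph{null} perturbations \cite{null}. The Bianchi constraint that we use is the spacelike version of the one that forbids flat FRW universes \cite{damico}. Its $SO(4)$ form was used in \cite{ps} to exclude transitions between the vacua of dRGT. Thin de Sitter branes in 5D massive gravity were constructed in \cite{ks}, using an orbifold and extra boundary terms, which puts them outside our regularity assumptions. For DGP, the closest work is the analysis of scalar perturbations of nested branes in the 6D cascading model \cite{sk}. To our knowledge, results 1--3 have not been obtained before.

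The analysis is classical. Result 1 assumes that the metrics share the symmetry of the wall. We explain in Section \ref{sec:scope} when this is automatic; we do not exclude less symmetric solutions in general.

\section{Domain Walls in Perturbation Theory}
\label{sec:lin}

Place dynamical metrics $g_i$, with Planck masses $M_i$, and one fixed flat metric $g_\star$ on the vertices of a finite tree. Matter couples to $g_0$, and $M_0=m_P$. Each dynamical site $i$ has a unique neighbor $\ih$ on the way to $\star$, and we give the label $i$ to the link between them. We may assume that $\star$ has a single neighbor $\ell$, since other branches attached to it would decouple. We write
$$
\Delta_iX=X_i-X_\ih\,.
$$
The set of links on the path from $i$ to $\star$ is $\Gamma_i$, and the set of sites whose path uses the link $i$ is ${\cal T}_i$. Sums over $i$ exclude $\star$.

The action is
\begin{align}\label{action}
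S={}&\sum_i\int d^4x\sqrt{-g_i}\Big\{{M_i^2\over2}{\cal R}(g_i)+c_i\big[e_2(\K_i)+\alpha_3e_3(\K_i)+\alpha_4e_4(\K_i)\big]\Big\}\nonumber\\
&-\int d^4x\sqrt{-g_0}\Big[{1\over2}(\partial\phi)^2+V(\phi)\Big]\,.
\end{align}
Here $\K_i=1-\sqrt{g_i^{-1}g_\ih}$, the $e_n$ are the elementary symmetric polynomials, and $c_i>0$. The couplings $\alpha_3,\alpha_4$ are arbitrary and may differ from link to link. A single link with $c_0=m^2m_P^2$ is dRGT. Trees are free of the Boulware--Deser ghost, while closed loops of such couplings are not \cite{HR,HiR,loops}. We shall not consider the non-pairwise couplings of \cite{hsm}.

We take $V\geq0$ smooth, with nondegenerate zeros. Between two adjacent zeros we write $V={1\over2}W_\phi^2$. The flat-space kink obeys
\begin{equation}\label{kink}
\phi'=W_\phi\,,\qquad \rho=\phi'^2\,,\qquad \sigma=\int\rho\,dz\,,
\end{equation}
so $\rmax$ is twice the height of the barrier.

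Around $g_i=\eta$, the action describes Fierz--Pauli fields with kinetic matrix ${\sf M}={\rm diag}(M_i^2)$ and mass matrix ${\sf C}$, where $X^T{\sf C}X=\sum_ic_i(\Delta_iX)^2$ and $X_\star=0$. All the eigenstates are massive. The amplitude between conserved sources is therefore proportional to $(T_{\mu\nu}T'^{\mu\nu}-{1\over3}TT')\,G(s)$, with $s=-\Box$ and
\begin{equation}\label{G}
G(s)=m_P^2\left[(s{\sf M}+{\sf C})^{-1}\right]_{00}\equiv{1\over s+m^2(s)}\,.
\end{equation}
This is the amplitude considered in \cite{dvali,dgpr}, and it defines the form factor. The equation ${\sf C}X=\delta_{i0}$ describes a unit current flowing from $0$ to $\star$ through conductances $c_i$. Its solution has $c_i\Delta_iX=1$ on $\Gamma_0$ and $\Delta_iX=0$ elsewhere. Hence
\begin{equation}\label{series}
{1\over\rho_c}={1\over m_P^2m^2(0)}=\sum_{i\in\Gamma_0}{1\over c_i}\,.
\end{equation}

For a chain $0-1-\dots-\star$,
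$$
{G(s)\over m_P^2}=\cfrac{1}{M_0^2s+\cfrac{1}{c_0^{-1}+\cfrac{1}{M_1^2s+\cdots}}}\;.
$$
By a theorem of Stieltjes \cite{stieltjes}, every finite sum $\sum_nr_n/(s+m_n^2)$ with $r_n,m_n^2>0$ has a continued fraction of this form with positive coefficients. Thus (\ref{action}) gives a nonlinear completion of every positive propagator with finitely many massive poles.

The linearized field of the kink is $h_{i,zz}=2\rho(z)({\sf C}^{-1})_{i0}$, with all other components zero. It is pure gauge for each metric separately, in agreement with \cite{dgpr}. Its size in the core, however, is $h_{0,zz}=2\rho/\rho_c$. A small tension is not enough to control this expansion.

\section{Exact solutions}
\label{sec:exact}

The metrics that have the symmetry of a maximally symmetric wall are
\begin{equation}\label{ansatz}
ds_i^2=N_i(z)^2dz^2+R_i(z)^2ds_\kappa^2\,,\qquad N_0=1\,,
\end{equation}
where $ds^2_\kappa$ is 3D de Sitter, Minkowski or anti-de Sitter space for $\kappa=1,0,-1$. By a \emph{regular wall} we mean a solution on an interval of $z$, with $\phi(z)$ not constant, such that:
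\begin{itemize}
\item[(a)] all $N_i$ and $R_i$, including those of $g_\star$, are smooth and positive;
\item[(b)] each end of the interval is either a horizon, where $R_0\to0$ and $\phi'\to0$, or an infinite region, where $\phi'\to0$ and $V\to0$.
\end{itemize}
The inflating wall of general relativity has a horizon at both ends. For $\kappa=0$ we also require $R_i/R_0\to1$ at one end. This selects the vacuum $g_i=\eta$ around which $m^2(s)$ was defined.

On (\ref{ansatz}), $\K_i$ has the triple eigenvalue $x=D/R_i$, with $D=\Delta_iR$, and the single eigenvalue $\Delta_iN/N_i$. The link Lagrangian becomes
\begin{equation}\label{link}
\begin{split}
{\cal L}_i&=c_i\left[N_i\,(3R_iD^2+\alpha_3D^3)+(N_i-N_\ih)\,H\right],\\
H&=3R_i^2D+3\alpha_3R_iD^2+\alpha_4D^3\,.
\end{split}
\end{equation}

\subsection{No inflating walls}

Apply a reparametrization, $\delta R=\epsilon R'$ and $\delta N=(\epsilon N)'$, to all the sites of ${\cal T}_i$, and to $\phi$ if $0\in{\cal T}_i$. Every term of the action is invariant except ${\cal L}_i$. All the varied fields are dynamical, so the variation of (\ref{link}) must vanish. This gives
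\begin{equation}\label{bianchi}
Q(x)\left({R_i'\over N_i}-{R_\ih'\over N_\ih}\right)=0\,,\qquad
Q(x)=1+2(1+\alpha_3)x+(\alpha_3+\alpha_4)x^2\,.
\end{equation}

A solution might switch between the two factors as $z$ varies, so we need a statement that covers both. On the closure of the set where $Q\neq0$, we have $R_i'/N_i=R_\ih'/N_\ih$. The complement of that closure is open. There $x$ is one of the at most two roots of $Q$, so it is locally constant and $R_i'/R_i=R_\ih'/R_\ih$. In both cases $R_i'$ and $R_\ih'$ have the same sign, or vanish together. Going along the tree, we conclude that \emph{at every $z$, all the $R_i'$ have the sign of $R_\star'$}.

Now, flatness of $g_\star$ requires
\begin{equation}
(R_\star'/N_\star)^2=\kappa\,.
\end{equation}
This excludes $\kappa=-1$. For $\kappa=1$ it shows that $R_0'$ never vanishes, and we may take $R_0'>0$. The scalar equation gives, for the transverse pressure $p={1\over2}\phi'^2-V$,
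\begin{equation}\label{cons}
p'=-3\,{R_0'\over R_0}\,\phi'^2\leq0\,.
\end{equation}
The upper end cannot be a horizon, because $R_0$ increases towards it. So $p\to0$ there, and $p\geq0$ everywhere. At the lower end $p\leq{1\over2}\phi'^2\to0$, so $p\leq0$ everywhere. Thus $p=0$, and (\ref{cons}) forces $\phi'=0$. There is no regular inflating wall.

\subsection{Flat walls and the critical density}

For $\kappa=0$, $R_\star$ is constant. Hence all the $R_i$ are constant, and we can set them to $1$. Every metric is then flat. By (\ref{cons}) and (b) we have $p=0$, so $\phi$ is the kink (\ref{kink}), up to translation and reflection.

The remaining equations follow from (\ref{link}) at $D=0$, where the Einstein--Hilbert terms do not contribute. Varying the $N_i$ gives only $p=0$. Varying the $R_i$ gives $3c_i\Delta_iN$ at the site $i$ and $-3c_i\Delta_iN$ at the site $\ih$ for each link, and $-3\rho$ at the site $0$ from the matter. This is the current equation of Section \ref{sec:lin}, now exact. Writing $\lambda_i$ for the solution $N_i$, we get
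\begin{equation}\label{current}
c_i\,\Delta_i\lambda=\begin{cases}\rho\,,& i\in\Gamma_0\,,\\ 0\,,& i\notin\Gamma_0\,.\end{cases}
\end{equation}
With $\lambda_0=1$ and (\ref{series}), the unique solution is
\begin{equation}\label{sol}
\lambda_i=1-\rho(z)\sum_{k\in\Gamma_0\setminus\Gamma_i}{1\over c_k}\,,\qquad
\lambda_\star=1-{\rho(z)\over\rho_c}\,.
\end{equation}
The off-diagonal field equations hold by symmetry. Since $\lambda_i\geq\lambda_\star$, condition (a) holds if and only if
\begin{equation}\label{crit}
\rmax<\rho_c\,.
\end{equation}
This proves result 1. The threshold does not depend on $\alpha_3$ or $\alpha_4$, and it depends on the tree only through $m^2(0)$.

In terms of the thickness $d=\sigma/\rmax$, the condition reads $\sigma<m_P^2m^2(0)\,d$. A wall of any tension is stealth if it is thick enough, and no wall of nonzero tension has a thin-wall limit.

\subsection{Resonance gravity and other extensions}
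\label{sec:scope}

For $m^2(s)\propto s^\alpha$ with $0<\alpha<1$, the propagator has a positive spectral density, so it is a limit of propagators of chains. Take any sequence of tree theories with $G_n(s)\to G(s)$ for $s>0$. Each $G_n$ is decreasing, so
$$
\liminf_n\,{m_P^2\over\rho_c^{(n)}}=\liminf_n\,G_n(0)\geq G(s)\qquad\hbox{for all }s>0\,.
$$
The right side diverges as $s\to0$. Hence $\rho_c^{(n)}\to0$, and any given wall eventually ceases to exist. This includes $\alpha=1/2$, the DGP form factor. The linearized theory therefore does not decide whether walls are stealth. We return to this in Section \ref{sec:dgp}.

The form of the mass term also matters. Replace the dRGT potential by a general Lorentz-invariant $-\sqrt{-g}\,U$, where $U$ depends on the eigenvalues of $\sqrt{g^{-1}f}$. A symmetric stealth wall has eigenvalues $(1,1,1,\lambda)$ with $\lambda$ not constant, and the lapse equation is $U-\lambda\,\partial_\lambda U=0$. So $U(1,1,1,\lambda)$ must be proportional to $\lambda$ on an interval ending at $\lambda=1$. The Fierz--Pauli tuning ensures this only to second order in $\lambda-1$. A generic completion has no such wall.

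Finally, consider the symmetry assumption for a chain, dRGT included. Suppose only that $g_0$ and $\phi$ are symmetric. Suppose also that, on a dense set of points, the algebraic map from $g_\ih$ to the stress tensor of the link $i$ has an invertible Jacobian. The Lie derivative of the $g_0$ equation along a Killing vector says that this Jacobian annihilates the Lie derivative of $g_1$. Hence $g_1$ is symmetric, and by induction so are all the metrics. A symmetric physical wall can therefore evade the ansatz (\ref{ansatz}) only if some mass term is degenerate on an open set.

\section{Stability}
\label{sec:stab}

Let $a,b$ label the three directions along the wall, and consider modes on which $\partial^a\partial_a=\mu^2$. The squared frequency is $\mu^2$ plus the squared momentum along the wall, so an exponentially growing mode needs $\mu^2\notin[0,\infty)$. We may thus take $\mu^2\neq0$, where the split into tensors, vectors and scalars is unique.

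We shall reduce the Lagrangian of each sector to
$$
{\cal L}_2={1\over2}\left(\mu^2\N-\U\right),
$$
with $\N$ and $\U$ quadratic forms in the $z$-profiles. A normalizable mode obeys $\mu^2\int\N=\int\U$. If $\N>0$ and $\U\geq0$, there are neither ghosts nor growing modes, and we call the wall stable.

\subsection{The quadratic action}

Keep $g_\star$ fixed and write the dynamical metrics as
$$
ds_i^2=N_i^2dz^2+\gamma_{i,ab}\,(dx^a+n_i^adz)(dx^b+n_i^bdz)\,,
$$
with $N_i=\lambda_i+\nu_i$ and $\gamma_i=\eta+2u_i$. The scalar is $\phi+\varphi$. All perturbations are zero at $\star$.

At zero shift, $\K_i$ is block diagonal, with $3\times3$ block $\K_\parallel=\Delta_iu+\dots$. Up to cubic terms, the link Lagrangian is
$$
c_i\sqrt{-\gamma_i}\left[N_i\,e_2(\K_\parallel)+\Delta_iN\left(e_1(\K_\parallel)+\alpha_3e_2(\K_\parallel)\right)\right].
$$
We eliminate $e_1$ with $\sqrt{-\gamma_\ih}=\sqrt{-\gamma_i}\det(1-\K_\parallel)$, and obtain
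\begin{equation}\label{link2}
c_i\left[\Delta_iN\,\Delta_i\sqrt{-\gamma}+P_i\,e_2(\Delta_iu)\right],\qquad
P_i=\lambda_i+(1+\alpha_3)\Delta_i\lambda\,.
\end{equation}
By (\ref{current}), the terms $c_i\Delta_i\lambda\,\Delta_i\sqrt{-\gamma}$ add up to $\rho\,(\sqrt{-\gamma_0}-1)$. This cancels the term $-\rho\sqrt{-\gamma_0}$ of the matter Lagrangian, up to a constant.

The shifts enter a link only through $\Delta_in$, and quadratically, so their contribution can be computed at $u=\nu=0$. Then $\K_i$ lives in a $2\times2$ block. In that block $X=\sqrt{g_i^{-1}g_\ih}$ has $\det X=\lambda_\ih/\lambda_i$ and
$$
(\tr X)^2=\tr X^2+2\det X={\Sigma_i^2+(\Delta_in)^2\over\lambda_i^2}\,,\qquad \Sigma_i\equiv\lambda_i+\lambda_\ih\,.
$$
Hence $\lambda_ie_2(\K_i)=\lambda_i(1-\tr X+\det X)=-(\Delta_in)^2/2\Sigma_i$ to second order.

For the matter we use $\phi'^2/2N+NV=(\phi'-NW_\phi)^2/2N+W'$, and for the Einstein--Hilbert terms the ADM decomposition along $z$. Dropping total derivatives,
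\begin{align}\label{L2}
{\cal L}_2={}&\sum_i\Big\{{M_i^2\over2}\big[N_i\sqrt{-\gamma_i}\,{\cal R}(\gamma_i)\big]_2+{M_i^2\over\lambda_i}\,e_2\big(u'_{i,ab}-\partial_{(a}n_{i,b)}\big)\Big\}\nonumber\\
&+\sum_ic_i\Big[P_i\,e_2(\Delta_iu)+\Delta_i\nu\,\tr\Delta_iu-{(\Delta_in)^2\over2\Sigma_i}\Big]\nonumber\\
&+{1\over2}\mu^2\varphi^2+\phi'n_0^a\partial_a\varphi+\phi'\varphi\,\tr u_0'-{1\over2}q^2\,.
\end{align}
Here $[\;]_2$ is the second-order part, symmetrization has unit weight, and
\begin{equation}\label{q}
q=\varphi'-W_{\phi\phi}\,\varphi-\phi'\nu_0\,.
\end{equation}

\subsection{Tensor and vector modes}

For transverse traceless $u_i$, (\ref{L2}) gives
\begin{equation}\label{tensor}
\N_T=\sum_iM_i^2\lambda_iu_i^2\,,\qquad
\U_T=\sum_i\Big[{M_i^2\over\lambda_i}u_i'^2+c_iP_i(\Delta_iu)^2\Big]\,.
\end{equation}
For vectors, set $u_{ab}=\partial_{(a}F_{b)}$ and $n_a=S_a+F_a'$, with $F$ and $S$ transverse. Since $e_2(\partial_{(a}F_{b)})={1\over4}\mu^2F^2$ up to a total derivative,
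\begin{equation}\label{vector}
\N_V=\sum_i\Big[{M_i^2\over2\lambda_i}S_i^2+{c_iP_i\over2}(\Delta_iF)^2\Big]\,,\qquad
\U_V=\sum_i{c_i\over\Sigma_i}\big(\Delta_iS+\Delta_iF'\big)^2\,.
\end{equation}
Under (\ref{crit}), both sectors are stable if all the $P_i$ are positive.

\subsection{Scalar modes}

Set $u_{ab}=A\,\eta_{ab}+\partial_a\partial_bE$ and $n_a=\partial_aB$, and define
$$
\pi_i={2M_i^2\over\lambda_i}A_i'+\delta_{i0}\,\phi'\varphi\,,\qquad w_i=\sum_{k\in{\cal T}_i}\pi_k\,.
$$
For any $X$ with $X_\star=0$ we can sum by parts on the tree,
\begin{equation}\label{parts}
\sum_i\pi_iX_i=\sum_iw_i\,\Delta_iX\,.
\end{equation}
Using $[N\sqrt{-\gamma}\,{\cal R}]_2=-2\mu^2A(\lambda A+2\nu)$ and $e_2(u)=3A^2+2\mu^2AE$, (\ref{L2}) becomes
\begin{align}\label{Ls}
{\cal L}_2={}&\mu^2\sum_i\Big[-M_i^2A_i(\lambda_iA_i+2\nu_i)-w_i\,\Delta_i(B-E')+{c_i(\Delta_iB)^2\over2\Sigma_i}\nonumber\\
&\hspace{1.6cm}+c_i\,\Delta_iE\,(2P_i\Delta_iA+\Delta_i\nu)\Big]+{1\over2}\mu^2\varphi^2\nonumber\\
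&+3\sum_i\Big[{M_i^2\over\lambda_i}A_i'^2+c_i\,\Delta_iA\,(P_i\Delta_iA+\Delta_i\nu)\Big]+3\phi'\varphi A_0'-{1\over2}q^2\,.
\end{align}
The $\Delta_iB$ are auxiliary and the $\Delta_iE$ are Lagrange multipliers. Their equations are
\begin{equation}\label{constr}
\Delta_iB={\Sigma_iw_i\over c_i}\,,\qquad c_i\,(2P_i\Delta_iA+\Delta_i\nu)=w_i'\,.
\end{equation}
The second is solved by $\nu_i=y_i'-2\psi_i$, where
\begin{equation}\label{ypsi}
y_i=\sum_{k\in\Gamma_i}{w_k\over c_k}\,,\qquad \psi_i=\sum_{k\in\Gamma_i}P_k\,\Delta_kA\,.
\end{equation}
The $\nu_i$ equations then only determine the $E_i$.

Consider first the terms proportional to $\mu^2$. After substituting (\ref{constr}) and integrating by parts in $z$, they give
$$
\N_S=\Z+\varphi^2+\sum_i\left[4M_i^2A_i'\,y_i-c_i\Sigma_i(\Delta_iy)^2\right],
$$
where
\begin{equation}\label{Z}
\Z=\sum_iM_i^2A_i\,(8\psi_i-2\lambda_iA_i)\,.
\end{equation}
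Now $4M_i^2A_i'=2\lambda_i\pi_i-2\delta_{i0}\phi'\varphi$ and $w_i=c_i\Delta_iy$. By (\ref{parts}), the sum in $\N_S$ is $-2\phi'\varphi\,y_0$ plus
$$
\sum_ic_i\,\Delta_iy\,\big[2\Delta_i(\lambda y)-\Sigma_i\Delta_iy\big]
=\sum_ic_i\,\Delta_i\lambda\;\Delta_i(y^2)=\phi'^2y_0^2\,.
$$
The last step uses (\ref{current}). These terms combine with $\varphi^2$ into the square of
$$
\chi=\varphi-\phi'y_0\,.
$$
By (\ref{ypsi}) and (\ref{series}), $\chi$ equals $\lambda_\star\varphi$ plus terms linear in the $A_i'$. So $(A_i,\chi)$ are independent variables whenever (\ref{crit}) holds.

In the last line of (\ref{Ls}) we substitute $c_i\Delta_i\nu=w_i'-2c_iP_i\Delta_iA$. Up to a total derivative,
$$
3\sum_iw_i'\,\Delta_iA=-3\sum_i\pi_iA_i'=-6\sum_i{M_i^2\over\lambda_i}A_i'^2-3\phi'\varphi A_0'\,.
$$
Also $q=\chi'-W_{\phi\phi}\chi+2\phi'\psi_0$, because $\phi''=W_{\phi\phi}\phi'$. The result is
\begin{equation}\label{scalar}
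\begin{split}
\N_S&=\Z+\chi^2\,,\\
\U_S&=6\sum_i\Big[{M_i^2\over\lambda_i}A_i'^2+c_iP_i(\Delta_iA)^2\Big]+\big(\chi'-W_{\phi\phi}\chi+2\phi'\psi_0\big)^2\,.
\end{split}
\end{equation}
The profile $A_i=0$, $\chi=\phi'$ has $\U_S=0$ and is the translation mode.

Everything now depends on $\Z$, a quadratic form in the $A_i$ with no derivatives. Its coefficients are affine functions of the local density $\rho$. At $\rho=0$ we have $\psi_i=A_i$ and $\Z=6\sum_iM_i^2A_i^2$. The lowest eigenvalue of $\Z$ is concave in $\rho$. So there is a density $\rho_s\in(0,\infty]$ such that $\Z$ is positive for $0\leq\rho<\rho_s$ and has a negative direction for $\rho>\rho_s$.

Suppose $\rmax<\rho_s$. Choosing $A_k=1$ on ${\cal T}_i$ and $A_k=0$ elsewhere gives
$$
0<\Z=\sum_{k\in{\cal T}_i}M_k^2\,(8P_i-2\lambda_k)\,,
$$
so every $P_i$ is positive. Then (\ref{tensor}), (\ref{vector}) and (\ref{scalar}) all have $\N>0$ and $\U\geq0$, and the wall is stable.

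Suppose instead $\rmax>\rho_s$. Then part of the core carries a ghost. Short waves with wavenumber $k_z$ obey $\mu^2\Z=6k_z^2\sum_iM_i^2A_i^2/\lambda_i$ as a generalized eigenvalue problem. This has a negative root $\mu^2\propto-k_z^2$, so there is also a gradient instability.

For dRGT, $P_0=1+(1+\alpha_3)\rho/\rho_c$ and $\psi_0=P_0A$, so
\begin{equation}\label{drgtZ}
\Z=2m_P^2\Big[3+4(1+\alpha_3){\rho\over m^2m_P^2}\Big]A^2\,.
\end{equation}
This gives the first two rows of Table \ref{table}. The condition $\Z>0$ is an analog of the Higuchi bound \cite{higuchi}, here on a flat metric.

\subsection{Beyond the critical density}

One may choose to relax condition (a). It has been proposed to continue solutions through a zero of $\det f$, by letting an eigenvalue of the square root change sign \cite{ghw}. With this rule (\ref{sol}) extends to $\lambda_\star<0$. The quadratic action keeps its form wherever $\lambda_\star\neq0$, $\Sigma_i\neq0$ and the dynamical $\lambda_i$ are positive.

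This buys at most a factor of two. The quantity $\Sigma_\ell=2\lambda_\star+\rho/c_\ell$ changes sign at
\begin{equation}
\rho_v=\Big({1\over\rho_c}-{1\over2c_\ell}\Big)^{-1},\qquad \rho_c<\rho_v\leq2\rho_c\,.
\end{equation}
If $\rmax>\rho_v$, the core contains a layer where $\rho$ is slightly above $\rho_v$. There $\Sigma_\ell<0$, while $\lambda_i\geq\lambda_\ell={1\over2}(\Sigma_\ell+\rho/c_\ell)>0$ for all dynamical sites. Take $S_i=0$ and a common profile $F_i=F(z)$ supported in the layer. Then (\ref{vector}) gives
$$
\N_V={c_\ell P_\ell\over2}F^2\,,\qquad \U_V=-{c_\ell\over|\Sigma_\ell|}F'^2\,.
$$
Since $P_\ell$ vanishes for at most one value of $\rho$, we can choose the layer so that it has a definite sign. For $P_\ell<0$ there is a ghost. For $P_\ell>0$ the ratio $\int\U_V/\int\N_V$ is unbounded below, which is a gradient instability. So even the continued stealth wall is unstable when $\rmax>2\rho_c$. This completes result 2.

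\section{Domain walls in the DGP model}
\label{sec:dgp}

We now put the same scalar on a tensionless DGP brane, on the conventional branch, with $Z_2$ symmetry across the brane as in \cite{dgpr}. In units $2M_*^3=1$ we have $m_P^2=r_c$. The bulk is Ricci flat, and
\begin{equation}\label{junction}
r_cG_{\mu\nu}+K_{\mu\nu}-Kg_{\mu\nu}=T_{\mu\nu}\,,
\end{equation}
where $K_{\mu\nu}$ is defined with the normal pointing out of the bulk.

In the thick version of the solution of \cite{dgpr}, each half of the bulk is 3D Minkowski space times a plane region $\Omega$, with Cartesian indices $I,J$. The boundary of $\Omega$ has arclength $\xi$, unit tangent $t$ and outward normal $n$, with $t'=-kn$ and $n'=kt$. A prime now means $\partial_\xi$. The brane is flat, and (\ref{junction}) gives $k=\rho(\xi)$. For a sub-critical wall the boundary turns by $\sigma/2M_*^3<\pi$, so $\Omega$ is convex and unbounded.

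At distance $Y$ from the brane, the transverse metric in normal coordinates is $dY^2+(1-\rho Y)^2d\xi^2$. This is the continuum limit of (\ref{sol}) for a chain with $1/c_i=\delta Y$. In DGP, its degeneration at $Y=1/\rho$ is only a focal point of the normal coordinates. In a chain each $Y$ carries its own metric, and no change of coordinates removes the degeneration. This is why DGP has no critical density. The loss of the lapse under discretization was identified in \cite{dRMT} as the origin of the low cutoff of such chains.

Let us show that the DGP wall has no growing mode. We take $\mu^2\neq0$, possibly complex, and profiles that are square integrable together with their derivatives, so that we can integrate by parts. A bar denotes complex conjugation, and $\oint$ the integral along $\partial\Omega$.

\subsubsection*{Tensor and vector modes}

A transverse traceless mode obeys $(\nabla^2+\mu^2)h=0$ in $\Omega$, and $\partial_nh=r_c(\mu^2h+h'')$ on the brane. Hence
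\begin{equation}\label{dgpT}
\mu^2\Big[\int_\Omega|h|^2+r_c\oint|h|^2\Big]=\int_\Omega|\nabla h|^2+r_c\oint|h'|^2\,.
\end{equation}
For vectors we choose $h_{ab}=0$ and $h_{aI}=\epsilon_aV_I$, with $\epsilon_a$ transverse. With $F_{IJ}=\partial_IV_J-\partial_JV_I$, the bulk equation is $\partial_IF_{IJ}+\mu^2V_J=0$. In the $(a\xi)$ junction condition, the term $-kV_t$ cancels against the stress tensor, leaving $F_{nt}=r_c\mu^2V_t$. Hence
\begin{equation}\label{dgpV}
\mu^2\Big[\int_\Omega|V|^2+r_c\oint|V_t|^2\Big]={1\over2}\int_\Omega|F_{IJ}|^2\,.
\end{equation}

\subsubsection*{Scalar modes}

We choose the gauge $h_{ab}=2A\eta_{ab}$, $h_{aI}=0$, in which the brane is displaced by $\zeta n$. The $(ab)$ bulk equations give $h_{IJ}=-A\delta_{IJ}+\hat h_{IJ}$, with $\hat h$ traceless, and $(\nabla^2+\mu^2)A=0$. The $(aI)$ and $(IJ)$ equations give
\begin{equation}\label{bulk}
\partial_J\hat h_{IJ}=3\partial_IA\,,\qquad
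\mu^2\hat h_{IJ}=-6\Big(\partial_I\partial_J-{1\over2}\delta_{IJ}\nabla^2\Big)A\,.
\end{equation}
Multiplying the $A$ and $\hat h$ equations by the conjugate fields and integrating,
\begin{equation}\label{I1}
\mu^2\int_\Omega\Big({3\over2}|A|^2+{1\over4}|\hat h|^2\Big)=6\int_\Omega|\nabla A|^2+{3\over2}\oint\left(\bar h_{tt}\,\partial_nA-\bar h_{nt}A'\right).
\end{equation}

The induced metric is $(1+2A)\eta_{ab}dx^adx^b+(1+2\nu)d\xi^2$, with $\nu={1\over2}h_{tt}+k\zeta$. We need
\begin{gather*}
K_{ab}=\eta_{ab}\,\partial_nA-\partial_a\partial_b\zeta\,,\qquad K_{a\xi}=-\partial_a\big(\zeta'+\tfrac12h_{nt}\big)\,,\\
G_{ab}=(\mu^2\eta_{ab}-\partial_a\partial_b)(A+\nu)+2\eta_{ab}A''\,,\\
G_{a\xi}=-2\partial_aA'\,,\qquad G_{\xi\xi}=2\mu^2A\,.
\end{gather*}
Let $q=\varphi'-W_{\phi\phi}\varphi-\phi'\nu$. The traceless $(ab)$, the $(a\xi)$ and the $(\xi\xi)$ parts of (\ref{junction}), and the scalar equation, are
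\begin{align}
r_c(A+\nu)+\zeta&=0\,,\label{J1}\\
2r_cA'+\zeta'+\tfrac12h_{nt}&=-\phi'\varphi\,,\label{J2}\\
\mu^2(2r_cA+\zeta)-3\partial_nA&=\phi'q\,,\label{J3}\\
\mu^2\varphi+q'+W_{\phi\phi}\,q+3\phi'A'&=0\,.\label{J4}
\end{align}
Multiply (\ref{J4}) by $\bar\varphi$, integrate, and use (\ref{J2}) and (\ref{J3}):
\begin{equation}\label{I2}
\begin{split}
\mu^2\oint|\varphi|^2=\oint\Big[&|q|^2+6r_c|A'|^2+\mu^2\bar\nu\,(2r_cA+\zeta)\\
&-3\bar\nu\,\partial_nA+3\bar\zeta'A'+{3\over2}\bar h_{nt}A'\Big]\,.
\end{split}
\end{equation}
In the sum of (\ref{I1}) and (\ref{I2}), the $h_{nt}$ terms cancel. The terms with $\partial_nA$ and $\bar\zeta'A'$ add up to
$$
-3\oint\bar\zeta\,(A''+k\,\partial_nA)=-3\oint\bar\zeta\;t^It^J\partial_I\partial_JA=\mu^2\oint\bar\zeta\,(\nu-k\zeta+2A)\,,
$$
where the last step is the $(tt)$ component of (\ref{bulk}). We move all the $\mu^2$ terms to the left and eliminate $\nu$ with (\ref{J1}). This gives
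\begin{align}\label{dgpS}
\mu^2\Big\{&\int_\Omega\Big({3\over2}|A|^2+{1\over4}|\hat h|^2\Big)
+\oint\Big[{3r_c\over2}|A|^2+{2\over r_c}\Big|\zeta+{r_c\over2}A\Big|^2+k|\zeta|^2+|\varphi|^2\Big]\Big\}\nonumber\\
&=6\int_\Omega|\nabla A|^2+\oint\left(6r_c|A'|^2+|q|^2\right).
\end{align}

Since $k=\rho\geq0$, the coefficient of $\mu^2$ in each of (\ref{dgpT}), (\ref{dgpV}) and (\ref{dgpS}) is positive for a nonzero mode, and the right side is non-negative. Thus $\mu^2$ is real and non-negative, which proves result 3. Unlike in (\ref{drgtZ}), where its sign depends on a coupling, the density enters (\ref{dgpS}) only through the positive term $k|\zeta|^2$ and inside the square $|q|^2$. A sub-critical DGP wall can therefore be made arbitrarily thin without developing a growing mode.

\end{document}
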